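# A short proof of the Weyl bound for GL(2) with simple supercuspidal ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Yang proved a Lindelöf-on-average bound for the fourth moment of $\mathrm{GL}_2$ $L$-functions with a prescribed simple supercuspidal component. We give a short proof of this theorem in full: over any number field, uniformly in the central character and the archimedean conductors. In place of spectral reciprocity we use Cauchy–Schwarz and an elementary $L^4$ inequality on $\mathrm{GL}_2(\mathbb F_q)$.

## 1. Introduction

Let $F$ be a number field and $\mathfrak q$ a prime ideal of norm $q$. Let $\mathfrak o$, $\mathfrak p=(\varpi)$ and $\mathbb F$ be the ring of integers, maximal ideal and residue field of $F_{\mathfrak q}$. Choose $t\in\mathfrak o^\times$ and a nontrivial additive character $\psi_0$ of $\mathbb F$, and put

$$
J=\begin{pmatrix}1+\mathfrak p&\mathfrak o\\ \mathfrak p&1+\mathfrak p\end{pmatrix},\qquad
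\theta_t\begin{pmatrix}a&b\\ \varpi c&d\end{pmatrix}=\psi_0(b+tc),\qquad
\Pi=\begin{pmatrix}0&t/\varpi\\1&0\end{pmatrix}.
$$

The *simple supercuspidal representations* $\sigma_t^\zeta$ are compactly induced from the extensions of $\theta_t$ to the group generated by $J$, $\Pi$ and the centre. For each admissible central character there are two of them, labelled by $\zeta$. They have conductor exponent 3 [KL]. By construction, each contains a nonzero vector on which $J$ acts by $\theta_t$, and they are permuted by unramified twists.

For $v\mid\infty$ write $L(s,\pi_v)=\prod_j\Gamma_{\mathbb R}(s+\kappa_j)$ and $C(\pi_v)=\prod_j(1+|\kappa_j|)$. Let $\omega$ be a unitary Hecke character, let $\mathbf C_v>0$ for $v\mid\infty$, and put $\mathbf C=\prod_{v\mid\infty}\mathbf C_v$. Let $\mathcal F$ be the set of cuspidal representations $\pi$ of $\mathrm{GL}_2/F$ with central character $\omega$ and conductor $\mathfrak q^3$, such that $\pi_{\mathfrak q}\simeq\sigma_t^\zeta$ for some $\zeta$ and $C(\pi_v)\le \mathbf C_v$ for all $v\mid\infty$.

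**Theorem** (Yang [Y1, Theorem A]). *For every $\varepsilon>0$,*

$$
\sum_{\pi\in\mathcal F}|L(1/2,\pi)|^4\ll_{F,\varepsilon}\mathbf C^{1+\varepsilon}q^{2+\varepsilon}.
$$

Keeping one term gives the Weyl bound $L(1/2,\pi)\ll C_\infty(\pi)^{1/4+\varepsilon}(q^3)^{1/6+\varepsilon}$.

### Previous work

The only earlier proof I know is Yang's. It starts from the spectral reciprocity formula of [Y2], computes a dual weight for five types of local representation, and treats 24 degenerate terms. The dual moment is then bounded using the fourth moment and subconvexity theorems of [Y2], bounds towards Ramanujan, and a variant of the cubic moment of Conrey–Iwaniec [CI] and Nelson [Ne].

The spectral-aspect analogue over $\mathbb Q$ is due to Jutila [Ju]. Weyl bounds for triple products in archimedean aspects are due to Blomer–Jana–Nelson [BJN] and Adve et al. [A+]. Miao–Zhang [MZ] treat triple products of cubic level over $\mathbb Q$ by trace formulas and the circle method.

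### What is new

The statement is Yang's, and the proof is new. We construct two Eisenstein series $E_1,E_2$ and put $P(g)=E_1(g)E_2(g\Pi)$. Up to factors $(q\mathbf C)^{\varepsilon}$, we show that:

* $\|P\|_2\ll1$ (Proposition 3);
* the projection of $P$ to each $\pi\in\mathcal F$ has squared norm $\gg|L(s,\pi)|^4/(q^2\mathbf C)$, where $s$ is close to $1/2$ (Proposition 4).

Bessel's inequality then gives the theorem.

The new step is the direct proof of Proposition 3. Along an orbit of $\mathrm{GL}_2(\mathfrak o)$, each $E_i$ is a Whittaker function of the finite group $\mathrm{GL}_2(\mathbb F)$. Lemma 1 shows that such a function has comparable $L^4$ and $L^2$ norms, so we can afford to separate the two factors by Cauchy–Schwarz. We need no dual spectral expansion, regularization, trace formula, auxiliary moment estimate or nontrivial bound towards Ramanujan. The only exponential sum estimate used is the modulus of a Gauss sum.

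Several ideas are borrowed. Reading a fourth moment off a product of Eisenstein series goes back to Michel–Venkatesh [MV]. The link between short sums of periods and $L^4$ norms appears in Bernstein–Reznikov [BR]. Our $P$ is essentially Yang's projected test vector, written as a product. The archimedean vectors are analytic newvectors, as in [MV, JN]. No result of [Y1] or [Y2] is used, and the standard facts we quote are stated where they are needed.

## 2. An inequality over a finite field

Let $\chi$ be a character of $\mathbb F^\times$. We put $\chi(0)=0$, even when $\chi$ is trivial. The group $\mathrm{GL}_2(\mathbb F)$ acts by $(k\Phi)(\xi)=\Phi(\xi k)$ on the space $V$ of functions on $\mathbb F^2\smallsetminus\{0\}$ with $\Phi(z\xi)=\chi(z)\Phi(\xi)$. Define $\Phi_\chi\in V$ by

$$
\Phi_\chi(c,d)=\chi(c)\psi_0(d/c)\quad(c\ne0),\qquad \Phi_\chi(0,d)=0 .
$$

**Lemma 1.** *Let $q$ be odd, and let $\mathbb E_k$ denote the average over $\mathrm{GL}_2(\mathbb F)$. For every linear form $\ell$ on $V$,*

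$$
\mathbb E_k|\ell(k\Phi_\chi)|^4\ll\big(\mathbb E_k|\ell(k\Phi_\chi)|^2\big)^2 ,
$$

*with an absolute implied constant.*

If $q$ is even then $q\le2^{[F:\mathbb Q]}$, so the inequality holds trivially with a constant depending on $F$.

*Proof.* **Reduction to a character sum.** Represent $\mathbb P^1(\mathbb F)$ by the vectors $x=(x,1)$ and $\infty=(1,0)$. This identifies $V$ with $\ell^2(\mathbb P^1)$, on which the action is unitary. If $\chi\neq1$, then $V_0:=V$ is irreducible. If $\chi=1$, then $\Phi_\chi$ lies in the irreducible subspace $V_0$ of functions with sum zero [Bu, §4.1].

On $V_0$ write $\ell(\Phi)=\sum_{\xi\in\mathbb P^1}\rho(\xi)\Phi(\xi)$ with $\bar\rho\in V_0$. We may assume $\|\rho\|=1$. Schur orthogonality gives $\mathbb E_k|\ell(k\Phi_\chi)|^2=q/\dim V_0\ge1/2$. So we must show that the fourth moment is $O(1)$.

The term $\xi=\infty$ has modulus at most 1 and can be dropped. Write $(x,1)k=(ax+c,\,bx+d)$. Up to a factor of modulus one, the remaining sum is

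$$
\Sigma(w,r)=\sum_{x\in\mathbb F,\ x\ne w}\rho(x)\chi(x-w)\,\psi_0\Big(\frac r{x-w}\Big),\qquad w=-\frac ca,\quad r=\frac{\det k}{a^2},
$$

if $a\neq0$. If $a=0$, it is $\Sigma(\infty,r)=\sum_{x\in\mathbb F}\rho(x)\psi_0(rx)$ with $r=b/c$. The pair $(w,r)$ is uniformly distributed on $\mathbb P^1\times\mathbb F^\times$. By Plancherel, $\sum_r|\Sigma(\infty,r)|^4\le q^2$. It therefore suffices to prove

$$
\sum_{w,r\in\mathbb F}|\Sigma(w,r)|^4\ll q^2. \tag{1}
$$

**Squaring.** By Plancherel in $r$, applied to $\Sigma(w,r)^2$, the left side of (1) equals

$$
q\sum_{w,h\in\mathbb F}\ \Big|\sum_{\frac1{x-w}+\frac1{y-w}=h}\rho(x)\rho(y)\,\chi\big((x-w)(y-w)\big)\Big|^2 .
$$

The inner sum has modulus at most 1, so $h=0$ contributes at most $q^2$. For $h\ne0$ put $w'=w+2/h$, $x=m+e$ and $y=m-e$. The summation condition becomes

$$
(x-w)(y-w)=(w'-w)(m-w)\neq0,\qquad\text{that is,}\qquad e^2=(m-w)(m-w'),\quad m\ne w .
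$$

The inner sum is thus $\chi(w'-w)\,TQ(w,w')$, where

$$
Q(m,D)=\sum_{e^2=D}\rho(m+e)\rho(m-e),\qquad
TQ(w,w')=\sum_m\chi(m-w)\,Q\big(m,(m-w)(m-w')\big).
$$

We view $T$ as an operator on $\ell^2(\mathbb F^2)$. We have $\|Q\|^2\le2$, and (1) will follow from $\|TQ\|^2\ll q$.

**The operator $T$.** The entry of $TT^*$ at $((w,w'),(u,u'))$ is the sum of $\chi(m-w)\bar\chi(m-u)$ over the solutions $m$ of

$$(m-w)(m-w')=(m-u)(m-u').$$

Suppose that $u\ne w$ and $\Delta:=u+u'-w-w'\ne0$. Then there is exactly one solution, and it satisfies

$$
\Delta\,(m-w)=(w-u)(w-u'),\qquad \Delta\,(m-u)=(w-u)(u-w').
$$

So the entry equals

$$
M\big((w,w'),(u,u')\big):=\chi(w-u')\,\bar\chi(u-w').
$$

Each row has at most $2q$ other entries. They have modulus at most 1, except for the at most two with $\{u,u'\}=\{w,w'\}$, which have modulus at most $q$. Thus the Hermitian matrix $TT^*-M$ has absolute row sums $O(q)$, and hence norm $O(q)$.

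If $\chi\ne1$, then up to a permutation of columns $M$ is the tensor product of two convolution operators on $\mathbb F$. Their eigenvalues are Gauss sums or zero, so $\|M\|=q$. If $\chi=1$, then $M$ differs from the all-ones matrix by a matrix of norm at most $2q$.

In both cases $\|T^*\phi\|^2\ll q\|\phi\|^2$ for all $\phi$ orthogonal to the constants. By duality, the component of $TQ$ orthogonal to the constants has squared norm $O(q)$. Its constant component has squared norm

$$
q^{-2}\Big|\sum_{w,w'}TQ(w,w')\Big|^2=q^{-2}\Big|\sum_{z\in\mathbb F}\chi(z)\Big|^2\,\Big|\sum_{x\in\mathbb F}\rho(x)\Big|^4\le1,
$$

because $\sum_{x\in\mathbb F}\rho(x)=-\rho(\infty)$ when $\chi=1$. ∎

## 3. Two Eisenstein series

### Notation

Let $G=\mathrm{GL}_2$, with its usual subgroups $B,N,Z$ and $K=\prod_vK_v$. Put

$$
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.
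$$

We use the standard character $\psi$ of $\mathbb A/F$, self-dual additive measures and normalized absolute values. The groups $K_v$, and the unit groups at finite places, have volume one. Let $S$ consist of $\mathfrak q$ and the infinite places.

We regard $\Pi$ as an element of $G(F_{\mathfrak q})\subset G(\mathbb A)$. It normalizes $J$, and $\Pi^2$ is central. By the Bruhat decomposition,

$$
G(F_{\mathfrak q})=B(F_{\mathfrak q})J\ \sqcup\ B(F_{\mathfrak q})J\,\Pi . \tag{2}
$$

Put $H(zn(x)a(y)k)=|y|$ and

$$
X=Z(\mathbb A)G(F)\backslash G(\mathbb A),\qquad Y=Z(\mathbb A)B(F)\backslash G(\mathbb A),
$$

with measures induced by $|y|^{-1}dx\,d^\times y\,dk$. By reduction theory, there is $c_F>0$ such that $\mathfrak S=\{g\in Y:H(g)\ge c_F\}$ maps onto $X$. The set $\mathfrak S$ has finite volume.

We may assume $\mathcal F\neq\emptyset$. Then $\mathbf C_v\ge1$, the character $\omega$ is unramified outside $S$ and trivial on $1+\mathfrak p$, and $\omega_v$ has analytic conductor $O(\mathbf C_v)$ for $v\mid\infty$.

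Fix $0<\delta<1/100$ and put $R=q\mathbf C$. Implied constants may depend on $F$ and $\delta$ only. We write $U\preccurlyeq U'$ for $U\ll R^{c\delta}U'$, where $c$ depends only on $F$.

### Construction

For a Schwartz–Bruhat function $\Phi$ on $\mathbb A^2$ or $F_v^2$, put $(h\Phi)(\xi)=|\det h|^{1/2}\Phi(\xi h)$ and

$$
\widetilde\Phi(x,r)=\int\Phi(x,y)\psi(-ry)\,dy,\qquad
\widehat\Phi(c,d)=\iint\Phi(x,y)\psi(xd-yc)\,dx\,dy .
$$

For a unitary Hecke character $\chi$, define

$$
f(g;\Phi,\chi,s)=|\det g|^s\int_{\mathbb A^\times}\Phi((0,z)g)\,\chi^{-1}(z)|z|^{2s}d^\times z,\qquad
E(g)=\sum_{\gamma\in B(F)\backslash G(F)}f(\gamma g;\Phi,\chi,s).
$$

We recall the standard facts [Ja, §19]. The series $E$ continues meromorphically and is holomorphic for $0<\operatorname{Re}s<1$. It has moderate growth and central character $\chi$. Its Fourier expansion is $E=E^0+E^*$, where $E^*(g)=\sum_{\gamma\in F^\times}W_E(a(\gamma)g)$ and

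$$
E^0(g)=f(g;\Phi,\chi,s)+\chi(\det g)\,f(g;\widehat\Phi,\chi^{-1},1-s), \tag{3}
$$

$$
W_E(a(y)h)=|\det h|^{s-1/2}\,|y|^s\int_{\mathbb A^\times}\widetilde{h\Phi}(y/r,r)\,\chi(r)|r|^{1-2s}d^\times r . \tag{4}
$$

For $i=1,2$, let $E_i$ be the series attached to

$$
(\chi_1,s_1)=(1,\tfrac12),\qquad(\chi_2,s_2)=(\omega,\tfrac12+\delta),
$$

and to the following function $\Phi_i=\otimes_v\Phi_{i,v}$.

* For $v\notin S$, $\Phi_{i,v}$ is the characteristic function of the integral vectors.
* At $\mathfrak q$, $\Phi_{i,\mathfrak q}$ is the function $\Phi_{\chi_i}$ of §2, lifted to the primitive vectors of $\mathfrak o^2$ and extended by zero.
* For $v\mid\infty$,
$$
\Phi_{1,v}(c,d)=e^{-c\bar c-d\bar d},\qquad
\Phi_{2,v}(c,d)=|\tau_v|_v^{1/2}\,\alpha(\tau_vc/d)\,\beta(d)\,\omega_v(d).
$$

Here $\alpha\in C_c^\infty(F_v)$ and $\beta\in C_c^\infty(F_v^\times)$ are fixed, nonnegative and nonzero. The number $\tau_v>0$ is defined by $|\tau_v|_v=\kappa\mathbf C_v$, where $\kappa=\kappa(F,\delta)$ is a large constant chosen in §5.

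Write $W_{i,v}$ for the local factors of (4). An element of $J$ with upper right entry $b$ multiplies $\Phi_{i,\mathfrak q}$ by $\psi_0(b)$. The same therefore holds for $\widehat\Phi_{i,\mathfrak q}$ and $W_{i,\mathfrak q}$.

### Mean square bounds

**Lemma 2.** *For $i=1,2$:*

(a) $\displaystyle\int_Y|E_i^*(gh)|^2H(g)^{1+3\delta}dg\preccurlyeq1$ *for $h\in\{1,\Pi\}$;*

(b) $E_i^0(g)=0$ *if $g_{\mathfrak q}\in B(F_{\mathfrak q})J$;*

(c) $\displaystyle\int_{K_\infty}|E_i^0(gk)|^2dk\preccurlyeq H(g)^{1+2\delta}$ *if $H(g)\gg1$.*

*Proof.* Let $v\in S$. Put $\langle x\rangle=\max(|x|,|x|^{-1})$ and $m(x,r)=\langle x\rangle\langle r\rangle$. Let $\Psi$ be one of $\Phi_{i,v}$, $\widehat\Phi_{i,v}$, or $\widetilde{kh_v\Phi_{i,v}}$ with $k\in K_v$. By Plancherel, $\|\Psi\|_2\ll1$.

We also have the crude bound $\int|\Psi|^2m^{1/4}\ll R^{O(1)}$. At $\mathfrak q$, this holds because $\Psi$ is bounded by $q^{O(1)}$ and supported in a ball of radius $q^{O(1)}$. At infinity, it holds because each Schwartz seminorm of $\Phi_{i,v}$ is $\ll\mathbf C_v^{O(1)}$. Hölder's inequality now gives

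$$
\int_{F_v^2}|\Psi|^2m^{5\delta}\le\Big(\int|\Psi|^2\Big)^{1-20\delta}\Big(\int|\Psi|^2m^{1/4}\Big)^{20\delta}\preccurlyeq1. \tag{5}
$$

(a) By Parseval, the integral equals

$$
\prod_v\int_{K_v}\int_{F_v^\times}|W_{i,v}(a(y)kh_v)|^2\,|y|^{3\delta}\,d^\times y\,dk .
$$

For $v\notin S$ with residue field of size $q_v$, formula (4) bounds the local factor by

$$\sum_{j\ge0}(j+1)^2q_v^{-j(1+\delta)}\le\zeta_v(1+\delta)^4,$$

with an extra constant at the places dividing the different. The product of these factors is $O(1)$.

For $v\in S$, apply Cauchy–Schwarz in (4), using $\int\langle r\rangle^{-\delta}d^\times r\ll1$, and put $x=y/r$. The $y$-integral is then

$$
\ll q^{2\delta}\iint\big|\widetilde{kh_v\Phi_{i,v}}(x,r)\big|^2\,|x|^{2s_i-1+3\delta}\,|r|^{1-2s_i+3\delta}\langle r\rangle^\delta\,dx\,dr ,
$$

which is $\preccurlyeq1$ by (5).

(b), (c) We treat the two terms of (3) separately. For $i=2$ we take $s=s_2$. For $i=1$ the two terms have poles at $s=1/2$, but their sum is holomorphic there. By the mean value property, it suffices in that case to treat $|s-1/2|=\delta$.

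Each term has modulus

$$
\asymp H(g)^{\operatorname{Re}s'}\,|L^S(2s',\chi_i^{\mp1})|\prod_{v\in S}|f_v(k_v)|,\qquad
f_v(k)=\int_{F_v^\times}\Psi((0,z)k)\,\chi_i^{\mp1}(z)|z|^{2s'}d^\times z .
$$

Here $(s',\Psi)$ is $(s,\Phi_{i,v})$ or $(1-s,\widehat\Phi_{i,v})$, and $(k_v)$ is the $K$-component of $g$. We have $|2s'-1|=2\delta$, and $2s'$ is at distance at least $2\delta$ from any pole. So the convexity bound for Hecke $L$-functions [IK, Ch. 5] gives $|L^S(2s',\chi_i^{\mp1})|\preccurlyeq1$.

Next, note that $\langle z\rangle\ll m((0,z)k)$. Cauchy–Schwarz, polar coordinates and (5) give

$$
\int_{K_v}|f_v|^2\ll\int_{K_v}\int|\Psi((0,z)k)|^2\langle z\rangle^{5\delta}|z|^2\,d^\times z\,dk\ll\int|\Psi|^2m^{5\delta}\preccurlyeq1 .
$$

Finally, $|f_{\mathfrak q}|$ is left $(B\cap K_{\mathfrak q})$-invariant and right $J$-invariant. For $b\in\mathfrak o$ we have $f_{\mathfrak q}(1)=f_{\mathfrak q}(n(b))=\psi_0(b)f_{\mathfrak q}(1)$. So $f_{\mathfrak q}$ vanishes on $(B\cap K_{\mathfrak q})J$, which proves (b). The rest of $K_{\mathfrak q}$ is a single double coset, of volume $q/(q+1)$. Hence $\sup_{K_{\mathfrak q}}|f_{\mathfrak q}|\preccurlyeq1$, and (c) follows. ∎

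## 4. The norm of the product

**Proposition 3.** *The function $P(g)=E_1(g)E_2(g\Pi)$ satisfies $\int_X|P|^2\preccurlyeq1$.*

*Proof.* Fix a compact neighbourhood $\Omega=\Omega^{-1}=K_\infty\Omega K_\infty$ of the identity in $\mathrm{PGL}_2(F_\infty)$. Let $A\phi(g)=\int_\Omega\phi(gu)\,du$, where the Haar measure gives $\Omega$ volume one. Put

$$
U_i=A|E_i|^2,\qquad U_i^0=A|E_i^0|^2,\qquad U_i^*=A|E_i^*|^2 .
$$

The first is a function on $X$, and the other two are functions on $Y$. Note that $H(gu)\asymp H(g)$ for $u\in\Omega$.

**Step 1: smoothing at infinity.** The section defining $E_1$ is spherical at infinity. Hence $AE_1=\lambda E_1$, where $\lambda=\int_\Omega H(u)^{1/2}du>0$. By Cauchy–Schwarz, $|E_1|^2\ll A^2|E_1|^2$. Since $A$ is self-adjoint and commutes with translation by $\Pi$,

$$
\int_X|P|^2\ll\int_XU_1(g)\,U_2(g\Pi)\,dg . \tag{6}
$$

**Step 2: the nonconstant terms.** We claim that

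$$
\int_{\mathfrak S}(U_i^*)^2\preccurlyeq1. \tag{7}
$$

Let $\Omega'$ be the image of $\Omega\times\prod_{v<\infty}K_v$ in $\mathrm{PGL}_2(\mathbb A)$. It does not depend on $\mathfrak q$. For $g\in\mathfrak S$, the map $\Omega'\to Y$, $u\mapsto gu$, has fibres of size $O(H(g))$.

To see this, we may take $g=n(x)a(y)$. We count those $\gamma=n(\gamma_1)a(\gamma_2)\in B(F)$ for which

$$
g^{-1}\gamma g=n\Big(\frac{\gamma_1+(\gamma_2-1)x}{y}\Big)a(\gamma_2)
$$

lies in the compact set $\Omega'\Omega'$. There are $O(1)$ choices of $\gamma_2$. For each, $\gamma_1$ lies in a translate of $yD$, where $D\subset\mathbb A$ is a fixed compact set. Since $|y|\gg1$, this leaves $O(|y|)$ choices of $\gamma_1$.

Now $E_i^*$ is $K_v$-invariant for $v\notin S$. So Lemma 2(a) gives, uniformly for $g\in\mathfrak S$,

$$
\int_\Omega\int_{K_{\mathfrak q}}|E_i^*(guk)|^2\,dk\,du\ll H(g)\int_{\{g'\in Y:\ H(g')\asymp H(g)\}}|E_i^*|^2\preccurlyeq1 .
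$$

For fixed $g$ and $u$, the value $E_i^*(gu)$ depends linearly on $\Phi_{i,\mathfrak q}$. Hence the function $k\mapsto E_i^*(guk)$ on $K_{\mathfrak q}$ has the form $\ell(k\Phi_{\chi_i})$. Minkowski's inequality and Lemma 1 give

$$
\Big(\int_{K_{\mathfrak q}}U_i^*(gk)^2dk\Big)^{1/2}
\le\int_\Omega\Big(\int_{K_{\mathfrak q}}|E_i^*(guk)|^4dk\Big)^{1/2}du
\ll\int_\Omega\int_{K_{\mathfrak q}}|E_i^*(guk)|^2dk\,du\preccurlyeq1 .
$$

Since $\mathfrak S$ is $K_{\mathfrak q}$-invariant and has finite volume, (7) follows.

**Step 3: the constant terms.** Let $\{i,j\}=\{1,2\}$. If $U_i^0(g)\ne0$, then $g_{\mathfrak q}\Pi\in B(F_{\mathfrak q})J$ by Lemma 2(b) and (2). Applying Lemma 2(b) to $E_j$, we get $U_j(g\Pi)=U_j^*(g\Pi)$. Parts (c) and (a) of Lemma 2 therefore give

$$
\int_{\mathfrak S}U_i^0(g)\,U_j(g\Pi)\,dg\preccurlyeq\int_YH(g)^{1+3\delta}\,|E_j^*(g\Pi)|^2\,dg\preccurlyeq1. \tag{8}
$$

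**Step 4: Cauchy–Schwarz.** Let $X_i\subset X$ be the image of $\{g\in\mathfrak S:U_i(g)\le4U_i^0(g)\}$. Since $U_i\le2U_i^0+2U_i^*$, every point of $X\smallsetminus X_i$ has a lift to $\mathfrak S$ at which $U_i\le4U_i^*$.

Split the right side of (6) according to whether $g\in X_1$, or $g\Pi\in X_2$, or neither. In the second part substitute $g\mapsto g\Pi$, which is an involution of $X$. In the third part apply Cauchy–Schwarz. The total is at most

$$
4\int_{\mathfrak S}U_1^0(g)U_2(g\Pi)\,dg+4\int_{\mathfrak S}U_2^0(g)U_1(g\Pi)\,dg+16\Big(\int_{\mathfrak S}(U_1^*)^2\int_{\mathfrak S}(U_2^*)^2\Big)^{1/2}.
$$

This is $\preccurlyeq1$ by (7) and (8). ∎

## 5. The periods

In this section $s=1/2+\delta$.

**Proposition 4.** *Every $\pi\in\mathcal F$ contains a vector $\varphi$ with*

$$
\|\varphi\|\preccurlyeq1,\qquad|\langle P,\varphi\rangle|\gg q^{-1}\mathbf C^{-1/2}\,|L(s,\pi)|^2 .
$$

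*Proof.* We use the Kirillov model [JS, §3]. A Whittaker function $W$ of $\pi_v$ is determined by $y\mapsto W(a(y))$. Every element of $C_c^\infty(F_v^\times)$ arises in this way from a smooth vector. The norm $\|W\|^2=\int|W(a(y))|^2d^\times y$ is $G(F_v)$-invariant.

Let $\varphi$ have Whittaker function $\prod_vW_v$, where $W_v$ is the normalized spherical vector for $v\notin S$. Rankin–Selberg unfolding ([Ja]; [MV, Lemma 2.2.3]) gives

$$
\|\varphi\|^2\asymp\operatorname*{Res}_{z=1}L^S(z,\pi\times\tilde\pi)\prod_{v\in S}\|W_v\|^2,\qquad
|\langle P,\varphi\rangle|\asymp|L^S(s,\tilde\pi)|^2\prod_{v\in S}|I_v|,
$$

where

$$
I_v=\int_{N(F_v)\backslash G(F_v)}W_{1,v}(g)\,\overline{W_v(g)}\,\Phi_{2,v}\big((0,1)g\Pi_v\big)\,|\det g\Pi_v|^s\,dg
$$

and $\Pi_v=1$ for $v\mid\infty$. The second formula comes from unfolding $E_2$ for large $\operatorname{Re}s$ and continuing analytically. The integrals $I_v$ computed below converge absolutely for $\operatorname{Re}s>1/2$.

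Since $\pi_{\mathfrak q}$ is supercuspidal, $|L^S(s,\tilde\pi)|=|L(s,\pi)|$ and $L(1,\pi_{\mathfrak q}\times\tilde\pi_{\mathfrak q})\asymp1$. We also have the standard bound $\operatorname{Res}_{z=1}L(z,\pi\times\tilde\pi)\ll C(\pi)^\delta$, where $C(\pi)\ll q^3\mathbf C$ is the analytic conductor ([Li]; see also [MV, §2.2]). So it suffices to choose $W_v$ for $v\in S$ with

$$
\|W_v\|\asymp1,\qquad |I_{\mathfrak q}|\gg q^{-1},\qquad|I_v|\gg\mathbf C_v^{-1/2}\quad(v\mid\infty).
$$

**The place $\mathfrak q$.** Let

$$\mathcal Y=\{y\in F_{\mathfrak q}:\psi(yb)=\psi_0(b)\text{ for all }b\in\mathfrak o\}.$$

This is a single coset of $1+\mathfrak p$. It has multiplicative volume $1/(q-1)$, and $|y|\asymp q$ on it. We have $\widetilde\Phi_{1,\mathfrak q}(x,r)=\operatorname{vol}(\mathfrak o)1_{\mathfrak o^\times}(x)1_{\mathcal Y}(xr)$, so (4) gives

$$
W_{1,\mathfrak q}(a(y))=\operatorname{vol}(\mathfrak o)\,|y|^{1/2}1_{\mathcal Y}(y).
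$$

Let $W_{\mathfrak q}\ne0$ transform under $J$ by $\theta_t$. The action of $n(\mathfrak o)$ shows that $W_{\mathfrak q}(a(y))$ is supported on $\mathcal Y$. The action of $a(1+\mathfrak p)$ shows that it is constant there. Scale it to equal $|y|^{1/2}1_{\mathcal Y}(y)$, so that $\|W_{\mathfrak q}\|\asymp1$.

The factor $\Phi_{2,\mathfrak q}((0,1)g\Pi)$ vanishes unless the bottom row of $g$ lies in $\mathfrak p\times\mathfrak o^\times$. In that case $g=zn(x)a(y)k$ with $z\in\mathfrak o^\times$ and $k=\left(\begin{smallmatrix}*&b\\ \varpi c&*\end{smallmatrix}\right)\in J$, and the factor equals $\omega(z)\psi_0(tc)$. The dependence of the integrand on $z$ and $k$ cancels, because

$$
\psi_0(b)\cdot\overline{\omega(z)\psi_0(b+tc)}\cdot\omega(z)\psi_0(tc)=1 .
$$

The Iwahori subgroup has volume $1/(q+1)$, so

$$
I_{\mathfrak q}=\frac{q^s}{q+1}\int W_{1,\mathfrak q}(a(y))\overline{W_{\mathfrak q}(a(y))}\,|y|^{s-1}d^\times y\asymp q^{2s-2}\ge q^{-1}.
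$$

**The infinite places.** Take $W_v(a(y))=\beta(y)$ and put $d_v=[F_v:\mathbb R]$. We first show that

$$
\|\pi_v(\bar n(x))\beta-\beta\|\ll(|x|_v\mathbf C_v)^{1/d_v}. \tag{9}
$$

The complexified Lie algebra of $G(F_v)$ is a sum of $d_v$ copies of $\mathfrak{gl}_2$. Take one copy, with standard basis $e_{jk}$, and let $(\mu_1,\mu_2)$ be the infinitesimal character of $\pi_v$ on it. This means that the central elements

$$e_{11}+e_{22}\qquad\text{and}\qquad(e_{11}-\tfrac12)(e_{22}+\tfrac12)-e_{12}e_{21}$$

act by $\mu_1+\mu_2$ and $\mu_1\mu_2$. Hence, on $\pi_v$,

$$
e_{12}e_{21}=-(e_{11}-\tfrac12-\mu_1)(e_{11}-\tfrac12-\mu_2).
$$

The formulas for archimedean $L$-factors give $(1+|\mu_1|)(1+|\mu_2|)\asymp C(\pi_v)^{1/d_v}$.

In the Kirillov model, $e_{11}$ acts as $y\,\partial/\partial y$, and $e_{12}$ acts as multiplication by a fixed nonzero multiple of $y$. (For the second copy at a complex place, replace $y$ by $\bar y$.) Since $\beta\in C_c^\infty(F_v^\times)$ is fixed, it follows that $\|e_{21}\beta\|\ll\mathbf C_v^{1/d_v}$. Unitarity now gives (9).

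In the coordinates $g=za(y)\bar n(x)$, the measure is a constant times $|y|^{-1}d^\times z\,d^\times y\,dx$, and $(0,1)g=(zx,z)$. Integrating over $z$ gives

$$
I_v=c_v\,|\tau_v|_v^{1/2}\int_{F_v}\alpha(\tau_vx)\,\big\langle V_x,\pi_v(\bar n(x))\beta\big\rangle\,dx,\qquad
V_x(y)=W_{1,v}(a(y)\bar n(x))\,|y|^{\delta-1/2},
$$

where $c_v\asymp1$ and the inner product is that of $L^2(F_v^\times,d^\times y)$.

The function $W_{1,v}$ is fixed and spherical. By (4),

$$0<W_{1,v}(a(y))\ll|y|^{1/2}\min(|y|^{-\delta/2},|y|^{-1}).$$

So $\langle V_0,\beta\rangle>0$, and by dominated convergence $V_x\to V_0$ in $L^2$ as $x\to0$.

On the support of $\alpha(\tau_vx)$ we have $|x|_v\ll(\kappa\mathbf C_v)^{-1}$. By (9), if $\kappa$ is large enough in terms of $F$ and $\delta$, the inner product has real part at least $\frac12\langle V_0,\beta\rangle$ on this support. Therefore $|I_v|\gg|\tau_v|_v^{-1/2}\gg\mathbf C_v^{-1/2}$. ∎

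## 6. Proof of the Theorem

By Proposition 3, $P$ is square-integrable, and it has central character $\omega$. Distinct $\pi\in\mathcal F$ are orthogonal. So Bessel's inequality and Propositions 3 and 4 give

$$
\sum_{\pi\in\mathcal F}|L(\tfrac12+\delta,\pi)|^4\preccurlyeq q^2\mathbf C\,\|P\|^2\preccurlyeq q^2\mathbf C, \tag{10}
$$

uniformly in $\omega$ and the $\mathbf C_v$.

It remains to move to the central point, which we do by a standard contour argument. By Cauchy's theorem,

$$
L(\tfrac12,\pi)=\frac1{2\pi i}\Big(\int_{(\delta)}-\int_{(-\delta)}\Big)L(\tfrac12+z,\pi)\,e^{z^2}\frac{dz}z .
$$

For real $\nu$, the functional equation and Stirling's formula give

$$|L(\tfrac12-\delta+i\nu,\pi)|\preccurlyeq(1+|\nu|)^{O(1)}\,|L(\tfrac12+\delta+i\nu,\pi)|.$$

Hence, by Hölder's inequality,

$$
|L(\tfrac12,\pi)|^4\preccurlyeq\int_{\mathbb R}\big|L(\tfrac12+\delta,\pi\otimes|\cdot|^{i\nu})\big|^4e^{-\nu^2/2}\,d\nu .
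$$

Twisting by $|\cdot|^{i\nu}$ maps $\mathcal F$ injectively into the family with the same $t$, central character $\omega|\cdot|^{2i\nu}$, and conductor bounds $\mathbf C_v(1+|\nu|)^4$. Apply (10) to that family and integrate over $\nu$. This gives

$$
\sum_{\pi\in\mathcal F}|L(\tfrac12,\pi)|^4\ll_{F,\delta}(q\mathbf C)^{O_F(\delta)}\,q^2\mathbf C .
$$

Taking $\delta$ small in terms of $F$ and $\varepsilon$ proves the Theorem. ∎

## References

[A+] A. Adve, J. Bonifacio, P. Kravchuk, D. Mazáč, S. Pal, A. Radcliffe, G. Rogelberg, *Weyl bound for trilinear periods via conformal bootstrap*, arXiv:2508.20576.

[BJN] V. Blomer, S. Jana, P. D. Nelson, *The Weyl bound for triple product L-functions*, Duke Math. J. 172 (2023).

[BR] J. Bernstein, A. Reznikov, *Subconvexity bounds for triple L-functions and representation theory*, Ann. of Math. 172 (2010).

[Bu] D. Bump, *Automorphic Forms and Representations*, Cambridge University Press, 1997.

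[CI] J. B. Conrey, H. Iwaniec, *The cubic moment of central values of automorphic L-functions*, Ann. of Math. 151 (2000).

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, American Mathematical Society, 2004.

[Ja] H. Jacquet, *Automorphic Forms on GL(2), Part II*, Lecture Notes in Math. 278, Springer, 1972.

[JN] S. Jana, P. D. Nelson, *Analytic newvectors for* $\mathrm{GL}_n(\mathbb R)$, arXiv:1911.01880.

[JS] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations I*, Amer. J. Math. 103 (1981).

[Ju] M. Jutila, *The fourth moment of central values of Hecke series*, in Number Theory (Turku, 1999), de Gruyter, 2001.

[KL] A. Knightly, C. Li, *Simple supercuspidal representations of GL(n)*, Taiwanese J. Math. 19 (2015).

[Li] X. Li, *Upper bounds on L-functions at the edge of the critical strip*, Int. Math. Res. Not. (2010), no. 4.

[MV] P. Michel, A. Venkatesh, *The subconvexity problem for* $\mathrm{GL}_2$, Publ. Math. IHÉS 111 (2010).

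[MZ] X. Miao, H. Zhang, *The Weyl bound for triple product L-functions in the cubic level*, arXiv:2508.13746.

[Ne] P. D. Nelson, *Eisenstein series and the cubic moment for PGL(2)*, arXiv:1911.06310.

[Y1] L. Yang, *Weyl subconvexity for* $\mathrm{GL}_2$ *with simple supercuspidal ramification*, arXiv:2608.04982.

[Y2] L. Yang, *Symmetric spectral reciprocity for GL(2) and uniform subconvexity*, arXiv:2607.04476.
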